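\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\de}{\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Annihilating particles without separation]{Many-particle limits with annihilation: the optimal number of sign changes and uniqueness of the limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $n$ signed particles on the real line. Equal signs repel logarithmically, opposite signs interact through a second potential, and colliding pairs annihilate. Van Meurs and Morandotti obtained a continuum limit along a subsequence for initial data with bounded energy and a bounded number of sign changes. We prove that $o(n)$ sign changes suffice, with no bound on the energy or the moments, and that $o(n)$ cannot be replaced by $cn$ for any $c>0$. We also prove that the continuum problem has a unique irreversible solution when its initial datum has no atoms and changes sign finitely many times, so that the whole sequence converges. The potential between opposite signs may depend on $n$ and become singular. This gives a joint many-particle and vanishing-regularisation limit to the dislocation density equation. The proof rests on a dissipation estimate for the gaps between particles and on a stability estimate for the level sets of the cumulative charge.
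\end{abstract}

\maketitle

\section{Introduction}

Annihilation is part of most models for dislocations, vortices and charges, and it is an obstacle to passing from particles to densities. Weak convergence does not distinguish a finely mixed population of positive and negative particles from one that has already annihilated, although the two exert different forces. Van Meurs and Morandotti \cite{vMM} obtained a continuum limit in one dimension by excluding such mixtures: the number of sign changes in their initial data is bounded independently of $n$. Later work \cite{vMPP,vM} needs no such bound, but concerns forces between equal and opposite signs that are exact negatives of each other.

In this paper we determine how many sign changes the model of \cite{vMM} can tolerate, and we characterise its limit uniquely. We first introduce the two problems, then describe the result, the literature and the proof. Numbered statements of \cite{vMM} refer to its arXiv version.

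\subsection{The discrete problem}

The particles have positions $x_i\in\R$ and charges $b_i\in\{-1,0,1\}$. Initially $x_1^\circ<\dots<x_n^\circ$ and $b_i^\circ=\pm1$. They evolve by
\begin{equation}\label{Pn}
\left\{\begin{aligned}
&\frac{\de x_i}{\de t}=-\frac1n\sum_{j\ne i:\,b_ib_j=1}V'(x_i-x_j)-\frac1n\sum_{j:\,b_ib_j=-1}W_n'(x_i-x_j),\\
&b_i\text{ and }b_j\text{ are set to }0\text{ as soon as }b_ib_j=-1\text{ and }x_i=x_j.
\end{aligned}\right.
\end{equation}
We call particle $i$ \emph{alive} while $b_i\neq0$; afterwards it stays at rest. A \emph{block} is a maximal run of consecutive alive particles of one sign, and $L_n$ is the number of blocks at time $0$.

The potential $V$ is $-\log|r|$ up to a regular perturbation. This includes the dislocation wall potential $r\coth r-\log|2\sinh r|$. For $W_n$ there are two main cases:
\begin{enumerate}[(A)]
\item $W_n=W$ is a fixed regular potential, as in \cite{vMM};
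\item $W_n(r)=\frac12\log(r^2+\delta_n^2)$ with $\delta_n\to0$, and $V=-\log|r|$. Then $W_n\to W=-V$.
\end{enumerate}

\subsection{The continuum problem}

Let $\rho^\pm$ be the densities of all particles, alive or not, with initial charge $\pm1$, and let $\kappa=\rho^+-\rho^-$. The limit problem of \cite{vMM} is
\begin{equation}\label{P}
\partial_t\rho^\pm=\partial_x\big([\kappa]_\pm\,(V'*[\kappa]_\pm+W'*[\kappa]_\mp)\big).
\end{equation}
For $W=-V$, the difference of the two equations is the dislocation density equation
\begin{equation}\label{Head}
\partial_t\kappa=\partial_x\big(|\kappa|\,(V'*\kappa)\big).
\end{equation}
The common part $\rho^+\wedge\rho^-$ represents annihilated mass. Nothing in \eqref{P} says that this mass stays annihilated. We call a solution \emph{irreversible} if $\rho^+\wedge\rho^-$ is non-decreasing in time.

\subsection{Main result}

Theorem~\ref{t:main} and the statements following it give the following.
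\begin{enumerate}[(1)]
\item In case (A), every limit of \eqref{Pn} solves \eqref{P} as soon as $L_n=o(n)$. No bound on the energy or the moments is needed. The initial densities may overlap and may have atoms, and $\|\kappa(t)\|_\infty\le Ct^{-1/2}$.
\item This is optimal: for every $c>0$ there are potentials and data with $L_n\le cn$ for which the conclusion fails (Proposition~\ref{p:sharp}).
\item If the initial densities have no atoms, if $\kappa(0)$ changes sign finitely many times, and if the regular parts of $V''$ and $W''$ are integrable, then \eqref{P} has exactly one irreversible solution. The whole sequence converges to it.
\item Statements (1) and (3) also hold in case (B) if $\delta_n\ge c\sqrt{L_n/n}$, and then the limit solves \eqref{Head}. Moreover, the solutions of \eqref{P} with a regularised $W$ converge to the solution with singular $W$ (Corollary~\ref{c:delta}).
\end{enumerate}
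Item (4) carries out limit passage (b) proposed in \cite[Section~1.6]{vMM} for the data in (3), and limit passage (c) in the stated range of $\delta_n$.

\subsection{Related literature}

The closest result is \cite[Theorem~5.1]{vMM}. It gives convergence along a subsequence in case (A) when $L_n$, the energy and the fourth moment are bounded, and it makes no claim on uniqueness. Its class of potentials $V$ contains some that are not regular perturbations of the logarithm. For that whole class we show in Proposition~\ref{p:general} that the bound on $L_n$ can be replaced by mutual singularity of the limiting initial densities.

For $W_n=-V$ without regularisation, van Meurs, Peletier and Po\v z\'ar \cite{vMPP} proved convergence to the viscosity solution of \eqref{Head} constructed in \cite{BKM}, with no condition on $L_n$. Van Meurs \cite{vM} extended this to other convex potentials and to other scalings. Both papers build on \cite{FIM} and use the comparison principle for the cumulative charge. That argument does not apply to \eqref{Pn}, where the force depends on the two species separately and not only on their difference. Proposition~\ref{p:sharp} shows that its conclusion does not carry over either. Equation \eqref{Head} has also been derived from a phase-field model \cite{PS}; see \cite{HJvM} for recent simulations of a lattice model. Without annihilation, joint limits with $\delta_n\to0$ were studied in \cite{GvMPS}, where dipoles are shown to obstruct convergence.

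On the continuum level, sign-changing weak solutions of equations of the type \eqref{Head} are constructed in \cite{BIK}. Uniqueness is known for viscosity solutions of \eqref{Head} \cite{BKM}, and for one species by displacement convexity \cite{CFP}. We know of no earlier uniqueness result for \eqref{P} with $W\ne-V$.

\subsection{Discussion of the proof}

\emph{Convergence}. From \cite{vMM} we take the bookkeeping of annihilated particles and the weak form of \eqref{Pn}, which uses the symmetrisation of \cite{Sch}. We replace the energy estimate by two estimates on the gaps between particles of equal sign. The first is a lower bound on the smallest gap. Such bounds appear in \cite{FIM,vMPP} and are discrete versions of the $L^\infty$ bound in \cite{BKM}; here we need one that is uniform as $W_n$ becomes singular. The second uses that the gaps solve a discrete nonlocal diffusion equation, a structure familiar from Dyson Brownian motion \cite{EY}. The new point is that a block of negative particles is a long gap for the positive ones. The dissipation therefore controls close pairs of opposite sign, apart from $O(L_n)$ particles. This forces the two species to segregate in the limit.

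\emph{Uniqueness}. We compare the level sets of the cumulative charges of two solutions block by block. Within a block we use the monotonicity of the force, as in \cite{CFP}. Adjacent blocks contribute with a favourable sign, and the others give a Lipschitz perturbation. The difficulty is at the interfaces, where level sets disappear. We handle it by propagating a horizontal margin between the two solutions, in the spirit of sup-convolutions.

\subsection{Outlook}

We do not treat $\delta_n\ll\sqrt{L_n/n}$, and we do not claim that this restriction is sharp. We obtain no rate of convergence, and uniqueness for data with infinitely many sign changes remains open. For $W=-V$ we characterise the limit as the irreversible weak solution; we do not prove that it is also the viscosity solution.

Section~\ref{s:not} contains the assumptions and Section~\ref{s:pre} the basic properties of irreversible solutions. Section~\ref{s:Pn} treats the discrete problem and Section~\ref{s:uniq} uniqueness. The main theorem is stated and proved in Section~\ref{s:main}.

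\section{Notation and standing assumptions}\label{s:not}

We fix $T>0$ and use the following notation.
\begin{center}
\begin{tabular}{ll}
$\weakto$ & narrow convergence of finite measures on $\R$\\
$\mu_n^\pm(t)$ & $\frac1n\sum_{i:\,b_i^\circ=\pm1}\delta_{x_i(t)}$, all particles of one initial sign\\
$\sigma_n^\pm(t)$ & $\frac1n\sum_{i:\,b_i(t)=\pm1}\delta_{x_i(t)}$, alive particles of one sign\\
$\alpha_n(t)$ & $\mu_n^+(t)-\sigma_n^+(t)=\mu_n^-(t)-\sigma_n^-(t)$, annihilated pairs\\
$\kappa$, $\sigma^\pm$ & $\rho^+-\rho^-$ and $[\kappa]_\pm$\\
$u(t,x)$ & $\kappa(t)((-\infty,x])$, the cumulative charge\\
$Hf(x)$ & $\mathrm{p.v.}\int f(y)(x-y)^{-1}\,\de y$\\
$C,c$ & positive constants independent of $n$
\end{tabular}
\end{center}
We call a function \emph{regular} if it is even and $C^1$, with a bounded and Lipschitz derivative.

\begin{ass}[Potentials]\label{a:VW}
There are regular functions $R,Q$ and $\gamma\in[0,1]$ such that
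\[
V(r)=-\log|r|+R(r),\qquad W(r)=\gamma\log|r|+Q(r).
\]
Each $W_n$ is regular, and $W_n'\to W'$ locally uniformly on $\R\setminus\{0\}$. There are $C_0>0$ and $\theta\in[0,\frac12)$ such that, for all $n$ and a.e.\ $r$,
\begin{equation}\label{Wn}
|W_n'(r)|\le C_0\Big(1+\frac1{|r|}\Big),\qquad W_n''(r)\le\frac\theta{r^2}+C_0 .
\end{equation}
\end{ass}

We set $\Lambda_n:=1+\|W_n''\|_\infty$.

\begin{ass}[Initial data]\label{a:IC}
We have $\mu_n^\pm(0)\weakto\rho^{\pm,\circ}$, and
\[
\frac{L_n}n\to0,\qquad \sup_n\frac{L_n\Lambda_n}n<\infty .
\]
\end{ass}

Here $n$ may run through any infinite set of integers. In case (A), Assumption~\ref{a:VW} holds with $\gamma=\theta=0$, and the last condition is automatic. For $W_n=\frac\gamma2\log(r^2+\delta_n^2)+Q$ it holds with $\theta=\frac18$, and $\Lambda_n\le C+\delta_n^{-2}$.

Since $|W_n'(r)|\le\Lambda_n|r|$, \eqref{Wn} gives $\|W_n'\|_\infty\le C\sqrt{\Lambda_n}$. Hence
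\begin{equation}\label{epsn}
\varepsilon_n:=\frac{L_n}n\|W_n'\|_\infty\le C\Big(\frac{L_n}n\Big)^{1/2}\Big(\frac{L_n\Lambda_n}n\Big)^{1/2}\to0 .
\end{equation}

A signed measure without atoms has \emph{at most $L$ blocks} if $\R$ splits into at most $L$ intervals on each of which its distribution function is monotone. Equivalently, there are no points $\xi_0<\dots<\xi_{L+1}$ along which the increments of this function are non-zero and alternate in sign. The property is therefore closed under uniform convergence of distribution functions.

\section{Preliminary results}\label{s:pre}

\subsection{Solutions of the continuum problem}

The operator $H$ is bounded on $L^2(\R)$, and
\begin{equation}\label{trunc}
h_\varrho*f\to Hf\ \text{ in $L^2(\R)$ as }\varrho\to0,\qquad h_\varrho(r):=\frac{\operatorname{sign}r}{\max\{|r|,\varrho\}} .
\end{equation}
The kernel $h_\varrho$ is odd, bounded, and non-increasing on each half-line.

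\begin{defn}\label{d:sol}
A \emph{solution} of \eqref{P} is a pair of narrowly continuous curves $\rho^\pm$ of finite non-negative measures, defined for $t\in[0,T]$, such that $\|\kappa(t)\|_\infty\le Ct^{-1/2}$ for some $C$ and all $t>0$, and
\[
\partial_t\rho^\pm+\partial_x(\sigma^\pm v^\pm)=0\ \text{ in }\mathcal D'((0,T)\times\R),\qquad v^\pm:=H\sigma^\pm-\gamma H\sigma^\mp-R'*\sigma^\pm-Q'*\sigma^\mp .
\]
It is \emph{irreversible} if $t\mapsto\rho^+(t)\wedge\rho^-(t)$ is non-decreasing on $[0,T]$.
\end{defn}

For $\gamma=0$, symmetrising the term $\sigma^\pm H\sigma^\pm$ gives the weak form used in \cite{vMM}. The $L^2$ bound on $H$ yields
\begin{equation}\label{flux}
\int|\kappa||v^\pm|\,\de x\le Ct^{-1/2},\qquad\int|\kappa||v^\pm|^2\,\de x\le Ct^{-1}.
\end{equation}
Exchanging $\rho^+$ and $\rho^-$ maps solutions to solutions and $u$ to $-u$.

\subsection{Level sets of irreversible solutions}

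In this subsection $\rho^\pm$ is an irreversible solution and $\rho^\pm(0)$ have no atoms.

\begin{lem}\label{l:ren}
The map $t\mapsto u(t)$ is continuous in $L^\infty(\R)$, $u\in H^1_{\rm loc}((0,T)\times\R)$, and
\begin{equation}\label{ut}
\partial_tu=-\sigma^+v^++\sigma^-v^-,\qquad\partial_t\sigma^\pm+\partial_x(\sigma^\pm v^\pm)\le0 .
\end{equation}
Let $\zeta\ge0$ be bounded and Borel, and let $\varphi\ge0$ be $C^1$ with $\varphi,\varphi'$ bounded. Then for $0\le s<t<T$,
\begin{equation}\label{ren}
\Big[\int\zeta(u)\varphi\,\de|\kappa|\Big]_s^t\le\int_s^t\!\!\int\zeta(u)\,\varphi'\,(\sigma^+v^++\sigma^-v^-)\,\de x\,\de t' .
\end{equation}
\end{lem}

\begin{proof}
The family $\{\rho^\pm(t)\}$ is tight. Continuity of $u$ at positive times follows from this, narrow continuity and the Lipschitz bound on $u(t,\cdot)$. At $t=0$ we use that narrow convergence of non-negative measures to a limit without atoms implies uniform convergence of distribution functions.

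By \eqref{flux} we may test the equation with bounded functions that have a bounded gradient. This shows that the masses of $\rho^\pm$ are conserved and gives the formula for $\partial_tu$, which lies in $L^2_{\rm loc}$. The inequality in \eqref{ut} holds because $\sigma^\pm=\rho^\pm-\rho^+\wedge\rho^-$.

Since $\sigma^\pm$ and $\sigma^\pm v^\pm$ are in $L^2_{\rm loc}$, this inequality extends to non-negative, compactly supported $H^1$ test functions. For smooth $\zeta$, we test it with $\chi(t)\zeta(u)\varphi(x)$ and remove a cut-off at infinity by \eqref{flux}. The terms with $\zeta'$ cancel, because $\sigma^\pm(\partial_tu+v^\pm\partial_xu)=0$ a.e. This gives \eqref{ren} for a.e.\ $s<t$.

As $t\downarrow t_0$, the measures $\rho^+\wedge\rho^-(t)$ decrease to a measure that lies above $\rho^+\wedge\rho^-(t_0)$ and below both $\rho^\pm(t_0)$. So $|\kappa|$ is narrowly right-continuous, and \eqref{ren} holds for all $s<t$. Finally, \eqref{ren} is an inequality between two finite measures tested with $\zeta$, so it extends to Borel $\zeta$.
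\end{proof}

\begin{lem}[Levels travel slowly]\label{l:slow}
Given $s,\eta>0$ there is $C$ such that, for $s\le t_1\le t<T$ and $x\in\R$,
\[
\min_{|y-x|\le\eta/2}u(t_1,y)-C(t-t_1)^2\le u(t,x)\le\max_{|y-x|\le\eta/2}u(t_1,y)+C(t-t_1)^2 .
\]
\end{lem}

\begin{proof}
By symmetry it suffices to prove the upper bound. Let $\lambda$ be the maximum. Take a cut-off $\varphi$ supported in $\{|y-x|\le\eta/2\}$, equal to $1$ on $J:=\{|y-x|\le\eta/4\}$, with $|\varphi'|\le C/\eta$. Set $q(t):=\int\varphi^2\mathbf 1_{\{u>\lambda\}}|\kappa|\,\de y$, so that $q(t_1)=0$. By \eqref{ren}, \eqref{flux} and Cauchy--Schwarz, $q(t)\le C\int_{t_1}^t\sqrt q$. Hence $q(t)\le C(t-t_1)^2$. In the same way, \eqref{ut} gives
\[
\int\varphi^2[u(t)-\lambda]_+\,\de y\le C\int_{t_1}^t\sqrt q\le C(t-t_1)^2 .
\]
Thus both the mean and the total variation of $[u(t)-\lambda]_+$ on $J$ are at most $C(t-t_1)^2$.
\end{proof}

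\begin{lem}[Blocks persist]\label{l:blocks}
Suppose that $t_0<T$ and that $\kappa(t_0)\neq0$ has exactly $L$ blocks. There are points $p_1<\dots<p_L$ and $\ell>0$, depending only on $\kappa(t_0)$, and $\tau\in(0,T-t_0)$, such that the following holds for $t\in[t_0,t_0+\tau]$. There are $s_k(t)\in(p_k+\ell,p_{k+1}-\ell)$ for $1\le k<L$ such that, with $s_0=-\infty$ and $s_L=\infty$:
\begin{enumerate}[(i)]
\item $u(t)$ is monotone on $(s_{k-1}(t),s_k(t))$, in the same direction as at time $t_0$;
\item on $[p_k-\ell,p_k+\ell]$, $u(t)$ lies strictly between $u(t,s_{k-1}(t))$ and $u(t,s_k(t))$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $u_0=u(t_0)$. Choose $\omega>0$ such that every block of $\kappa(t_0)$ has mass at least $8\omega$. Choose $p_k$ in the $k$-th block so that $u_0(p_k)$ is the midpoint of the range of $u_0$ on that block. Choose $\ell$ so that $|u_0-u_0(p_k)|\le\omega$ on $[p_k-\ell,p_k+\ell]$, and $\tau$ so that $\|u(t)-u_0\|_\infty\le\omega$ on $[t_0,t_0+\tau]$.

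Suppose $u_0$ increases on block $k$ and decreases on block $k+1$; the opposite case is symmetric. We claim that $u(t)$ is quasi-concave on $[p_k,p_{k+1}]$. If not, there are $\xi_1<\xi_2<\xi_3$ in this interval and a level $\lambda$ with
\[
u(t,\xi_2)<\lambda<\min\{u(t,\xi_1),u(t,\xi_3)\}.
\]
Pick $a\le p_k$ in block $k$ and $a'\ge p_{k+1}$ in block $k+1$ at which $|u_0-\lambda|>\omega$. This is possible because each half of a block has mass at least $4\omega$. If $\cI$ is a small interval around $\lambda$, then $u\notin\cI$ near $x=a$ and $x=a'$ at all times in $[t_0,t]$. So \eqref{ren} shows that
\[
\int_a^{a'}\mathbf 1_\cI(u)\,\de|\kappa|
\]
is no larger at time $t$ than at time $t_0$. Let $N\in\{0,1,2\}$ be the number of endpoints $a,a'$ at which $u_0<\lambda$. At time $t_0$ the integral is at most $N|\cI|$. At time $t$ the function $u$ crosses $\cI$ at least $N+2$ times, so the integral is at least $(N+2)|\cI|$. This contradiction proves the claim.

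The same count shows that $u(t)$ is monotone on $(-\infty,p_1]$. Say the first block is increasing, and $u(t,\xi_2)<\lambda<u(t,\xi_1)$ with $\xi_1<\xi_2\le p_1$ and $\lambda\ne0$. Take $a=-\infty$, and take $a'=\xi_3\ge p_1$ in the first block with $u_0(a')>\lambda+\omega$. The half-line $[p_L,\infty)$ is treated likewise.

Let $s_k(t)$ be a point where $u(t)$ attains its maximum (in the opposite case, its minimum) on $[p_k,p_{k+1}]$. Then (i) holds. The value $u(t,s_k(t))$ differs from $u_0(p_k)$ and from $u_0(p_{k+1})$ by at least $3\omega$, whereas $|u(t)-u_0(p_j)|\le2\omega$ on $[p_j-\ell,p_j+\ell]$. Since $u(t,\pm\infty)$ are constant, this gives (ii) and the location of $s_k(t)$.
\end{proof}

\section{Properties of the discrete problem}\label{s:Pn}

Assumptions~\ref{a:VW} and \ref{a:IC} are in force throughout this section. Let $d(t)$ be the least distance between two alive particles of equal sign, with $d=\infty$ if there is no such pair, and let $D:=nd$.

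\begin{prop}[Spacing]\label{p:gap}
Problem \eqref{Pn} has a unique continuous solution $x$ on $[0,T]$ which is classical outside finitely many collision times. The alive particles keep their order, there are never more than $L_n$ blocks, and
\begin{equation}\label{gap}
D(t)\ge c\sqrt t .
\end{equation}
\end{prop}

\begin{proof}
Consider a time interval without collisions on which the solution exists. There, alive particles keep their order, and removing particles never increases the number of blocks. The function $d$ is a minimum of finitely many $C^1$ functions. So for a.e.\ $t$, $\dot d$ is the rate of change of the distance of a minimising pair $y<y'=y+d$, say of positive sign. By \eqref{Pn} and the bound on $R''$,
\[
n\dot d\ge\frac2d-\sum_p\int_y^{y'}\frac{\de x}{(x-p)^2}-\sum_z\int_y^{y'}W_n''(x-z)\,\de x-Cnd,
\]
where $p$ runs over the other alive positive particles and $z$ over the alive negative ones.

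Only the first and the last particle of a negative block can be at distance less than $d$ from a positive particle. These exceptional $z$ contribute at most $2L_n\Lambda_nd\le Cnd$ to the last sum. For all other $z$ we use $W_n''(r)\le r^{-2}+C_0$. Together with the positive particles, they form a set with mutual distances at least $d$. Say that $N$ of its points lie to the right of $y'$ and $N'$ to the left of $y$, so that $N+N'+2\le n$. The $j$-th point on either side is at distance at least $jd$ from $[y,y']$, and thus
\[
n\dot d\ge\frac2d-\frac1d\sum_{j=1}^{N}\Big(\frac1j-\frac1{j+1}\Big)-\frac1d\sum_{j=1}^{N'}\Big(\frac1j-\frac1{j+1}\Big)-Cnd\ge\frac4{nd}-Cnd .
\]
That is, $\dot D\ge4/D-CD$.

In particular $d$ stays bounded away from $0$ and the velocities stay bounded. So the solution exists until the next collision, at which each collision point holds one alive particle of each sign. We remove these pairs and restart, at most $n/2$ times. Since $D$ cannot decrease at a collision, \eqref{gap} follows from $(D^2)'\ge8-CD^2$.
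\end{proof}

A \emph{gap of sign $\pm$} is a connected component of the complement of the set of alive particles of sign $\pm$. Unbounded gaps have length $\infty$, and $1/\infty=0$. A gap $I$ is \emph{pure} if it is bounded and contains no alive particle of the other sign. It then lies in a gap $\hat I$ of the other sign. Two pure gaps of opposite sign are disjoint, since otherwise one would contain an endpoint of the other.

Fix an integer $K$ with $(1-1/K)^2>2\theta$. A gap $I$ is \emph{good} if it is pure and $|I|\le|\hat I|/K$. An alive particle is \emph{good} if the two adjacent gaps of its own sign are good. At most $L_n+4$ gaps are not pure, and each block contains at most $K$ pure gaps that are not good. Hence
\begin{equation}\label{bad}
\text{at most $CL_n$ gaps and alive particles fail to be good.}
\end{equation}
For good gaps $I,J$ of opposite sign, labelled so that $|J|\le|I|$, we put $B=\dist(I,J)$ and
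\[
e(I,J):=\frac1{|J|\,(B+|J|)\,(B+|I|+|J|)},\qquad\cE_n:=\frac1{n^3}\sum_{\{I,J\}}e(I,J).
\]

\begin{prop}[Dissipation]\label{p:diss}
For $0\le s<t\le T$ we have $\int_s^t\sqrt{\cE_n}\le C(t-s)^{1/4}$.
\end{prop}

\begin{proof}
\textit{Step 1: evolution of the gaps}. Let
\[
S:=\frac1{n^2}\sum_I\frac1{|I|},
\]
with the sum over the gaps of both signs. Then $0\le S\le1/D$. At a collision gaps merge, so $S$ does not increase. Between collisions, every bounded gap $I$ satisfies
\begin{equation}\label{gapeq}
n\frac{\de|I|}{\de t}=\sum_{I'\ne I}\Big(\frac1{A+|I|}-\frac1{A+|I'|}\Big)-\sum_p\int_IR''(x-p)\,\de x-\sum_z\int_IW_n''(x-z)\,\de x .
\end{equation}
Here $I'$ runs over the gaps with the sign of $I$, $A=\dist(I,I')$, $p$ runs over the alive particles of that sign, and $z$ over those of the other sign. To check the first sum, order the particles $p$ as $y_1<\dots<y_N$ and let $I=(y_i,y_{i+1})$. The gaps to the right of $I$ contribute
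\[
\sum_{j>i}\frac1{y_j-y_i}-\sum_{j>i+1}\frac1{y_j-y_{i+1}},
\]
and those to the left contribute the mirror expression.

We insert \eqref{gapeq} in $\dot S$ and symmetrise the first sum. This gives
\begin{equation}\label{Sdot}
\dot S\le-\mathcal F+CS+\frac1{n^3}\sum_{I,z}\frac1{|I|^2}\int_IW_n''(x-z)\,\de x,
\end{equation}
where $\mathcal F:=n^{-3}\sum_{\{I,I'\}}\Phi(I,I')$ is a sum over unordered pairs of gaps of equal sign, and
\[
\Phi(I,I'):=\Big(\frac1{|I|^2}-\frac1{|I'|^2}\Big)\Big(\frac1{A+|I|}-\frac1{A+|I'|}\Big)\ge0 .
\]

\textit{Step 2: the last term in \eqref{Sdot} is at most $2\theta\cE_n+C/D$}. By \eqref{bad}, there are at most $CL_nn$ pairs $(I,z)$ in which $I$ or $z$ is not good. Together they contribute at most $CL_n\Lambda_n/(nD)\le C/D$.

For the other pairs we use \eqref{Wn}. The constant $C_0$ contributes at most $C_0S$. Let $J$ be the gap of the sign of $z$ which is adjacent to $z$ on the side of $I$. It is good, $\dist(z,I)=B+|J|$ with $B=\dist(I,J)$, and $(I,z)\mapsto(I,J)$ is injective. Moreover,
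\[
\frac1{|I|^2}\int_I\frac{\de x}{(x-z)^2}=\frac1{|I|\,(B+|J|)\,(B+|I|+|J|)} .
\]
Whichever of $I$ and $J$ is shorter, this is at most the term of the pair $\{I,J\}$ in the sum defining $\cE_n$. Each unordered pair occurs at most twice, which proves the claim.

\textit{Step 3: $(1-1/K)^2\cE_n\le\mathcal F$}. If $|J|\le|I|$, then
\[
e(I,J)\le\frac1{|J|^2}\int_I\frac{\de x}{(\dist(x,J)+|J|)^2}.
\]
Fix $J$ and another gap $I'$ of the same sign, and sum over the good gaps $I\subset I'$ of the other sign with $|I|\ge|J|$. If there is such an $I$, then $|I'|\ge K|I|\ge K|J|$. With $A=\dist(J,I')$, the sum is at most
\[
\frac1{|J|^2}\,\frac{|I'|}{(A+|J|)(A+|I'|)}\le\Big(1-\frac1K\Big)^{-2}\Phi(J,I').
\]
If $I'$ is unbounded, $|I'|/(A+|I'|)$ is read as $1$. Since $J$ is the shorter gap, each unordered pair $\{J,I'\}$ is used at most once. The claim follows.

\textit{Step 4: conclusion}. By the choice of $K$ we obtain $\dot S\le-c\,\cE_n+C/D$. With \eqref{gap} this gives $\int_s^T\cE_n\le Cs^{-1/2}$ for $s>0$, and thus $\int_s^t\sqrt{\cE_n}\le C(t-s)^{1/2}s^{-1/4}$. This suffices when $s\ge t-s$. Summing the same bound over dyadic intervals gives $\int_0^t\sqrt{\cE_n}\le Ct^{1/4}$, which covers the case $s<t-s$.
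\end{proof}

\begin{prop}[Close pairs of opposite sign]\label{p:close}
Let $0<r\le1$, and let $y$ and $z$ run over the good positive and the good negative particles. Then
\begin{align}
\frac1{n^2}\sum_{|y-z|\le r}\frac1{|y-z|}&\le\sqrt{2r\,\cE_n},\label{close1}\\
\iint_{|x-x'|\le r}|W_n'(x-x')|\,\de\sigma_n^+(x)\,\de\sigma_n^-(x')&\le C\sqrt{r\,\cE_n}+C\varepsilon_n .\label{close2}
\end{align}
\end{prop}

\begin{proof}
To a pair $(y,z)$ we assign the gaps $I_y$ and $I_z$ which are adjacent to $y$ and $z$ and face each other. They are good, the assignment is injective, and $|y-z|=\dist(I_y,I_z)+|I_y|+|I_z|$. With $m_{yz}=\min\{|I_y|,|I_z|\}$, the corresponding term $e$ is at least $1/(m_{yz}|y-z|^2)$. By Cauchy--Schwarz, the left-hand side of \eqref{close1} is at most
\[
\cE_n^{1/2}\Big(\frac1n\sum_{|y-z|\le r}m_{yz}\Big)^{1/2}.
\]
For fixed $y$, the gaps $I_z$ are disjoint subsets of $[y-r,y+r]$. This proves \eqref{close1}. Then \eqref{close2} follows from \eqref{Wn}, \eqref{bad} and \eqref{epsn}.
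\end{proof}

\section{Uniqueness for the continuum problem}\label{s:uniq}

\begin{thm}[Uniqueness]\label{t:uniq}
Let $V,W$ be as in Assumption~\ref{a:VW}, with $R'',Q''\in L^1(\R)$. Suppose that $\rho^{\pm,\circ}$ have no atoms and that $\rho^{+,\circ}-\rho^{-,\circ}$ has finitely many blocks. Then \eqref{P} has at most one irreversible solution with this initial datum.
\end{thm}

\begin{proof}
Let $\rho^\pm$ and $\bar\rho^\pm$ be two such solutions. It suffices to show that $\kappa=\bar\kappa$, since $\kappa$ determines $\partial_t\rho^\pm$.

\textit{Step 1: localisation in time}. Let $t_0$ be the supremum of the times up to which $\kappa=\bar\kappa$ and the number of blocks does not exceed its initial value. Both properties hold at $t_0$ by continuity. Suppose that $t_0<T$. By irreversibility, $|\kappa|(\R)$ and $|\bar\kappa|(\R)$ are non-increasing, so $\kappa(t_0)\ne0$. We apply Lemma~\ref{l:blocks} to both solutions, with common $L,p_k,\ell,\tau$. To reach a contradiction, we prove that $u=\bar u$ on $[t_0,t_0+\tau]$.

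Let $U_k(t,\cdot)$ equal $u(t,\cdot)$ on $(s_{k-1}(t),s_k(t))$, extended continuously by constants. Set $\sigma_k:=|\partial_xU_k|$ and $\sigma_0=\sigma_{L+1}=0$, and define $\bar U_k,\bar\sigma_k$ likewise. With $p_0=-\infty$ and $p_{L+1}=\infty$, an increasing block satisfies
\[
U_k(t,x)=\sup_{[p_k,\,x\wedge p_{k+1}]}u(t)\quad(x\ge p_k),\qquad U_k(t,x)=\inf_{[x\vee p_{k-1},\,p_k]}u(t)\quad(x\le p_k).
\]
Hence $t\mapsto U_k(t)$ is continuous in $L^\infty$, and
\begin{equation}\label{Uu}
\|U_k(t)-\bar U_k(t)\|_\infty\le\|u(t)-\bar u(t)\|_\infty .
\end{equation}
Conversely, on $[p_k-\ell,p_{k+1}+\ell]$ the function $u$ is the minimum of $U_k$ and $U_{k+1}$ if block $k$ is increasing, and their maximum otherwise. Also, $u=U_1$ on $(-\infty,p_1+\ell]$ and $u=U_L$ on $[p_L-\ell,\infty)$.

Fix $s\in(t_0,t_0+\tau)$ and $\eta\in(0,\ell]$, and set
\[
\epsilon(t):=\Big(\|u(s)-\bar u(s)\|_\infty+\eta\big(1+\|\kappa(s)\|_\infty\big)\Big)\,e^{C_1(\sqrt t-\sqrt s)},
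\]
where $C_1>0$, chosen in Step 4, does not depend on $s$ or $\eta$. We claim that for $t\in[s,t_0+\tau]$,
\begin{equation}\label{margin}
\|U_k(t,\cdot+h)-\bar U_k(t,\cdot)\|_\infty\le\epsilon(t)\qquad\text{for all $k$ and all }|h|\le\eta .
\end{equation}
Letting $\eta\to0$ and then $s\to t_0$ gives $u=\bar u$. Now \eqref{margin} holds at $t=s$ and is a closed condition in $t$. So we assume it at a time $t_1\in[s,t_0+\tau)$ and prove it on some interval $[t_1,t_2]$ with $t_2>t_1$.

\textit{Step 2: the estimate with $h=0$}. By \eqref{margin} and the representation of $u$ above, $|u(t_1,y)-\bar u(t_1,y')|\le\epsilon(t_1)$ whenever $|y-y'|\le\eta$. Lemma~\ref{l:slow} then gives
\[
\|u(t)-\bar u(t)\|_\infty\le\epsilon(t_1)+C_{s,\eta}(t-t_1)^2 .
\]
Since $\dot\epsilon(t_1)>0$, there is $t_2\in(t_1,t_0+\tau]$ such that, by \eqref{Uu},
\begin{equation}\label{rough}
\|U_j(t)-\bar U_j(t)\|_\infty\le\epsilon(t)\qquad\text{for all $j$ and all }t\in[t_1,t_2].
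\end{equation}
It remains to recover the margin $\eta$. We may exchange the two solutions and the two signs. By monotonicity of $U_k$, it is therefore enough to show for an increasing block $k$ that
\[
w(t,x):=U_k(t,x+\eta)-\bar U_k(t,x)-\epsilon(t)\le0\qquad\text{on }[t_1,t_2]\times\R .
\]

\textit{Step 3: an integral inequality for $w$}. Let $m(t)<M(t)$ be the limits of $U_k(t)$ at $-\infty$ and $+\infty$, and let $\bar m,\bar M$ be those of $\bar U_k$. Consider the distribution
\[
\nu:=\partial_tU_k+\sigma_kv^+ .
\]
By \eqref{ut}, $\nu=0$ on the open set $\{m<U_k<M\}$, which contains the strip $\{|x-p_k|<\ell\}$. The density $\sigma_k$ is $\sigma^+$ times a fixed cut-off whose derivative is supported near $p_{k\pm1}$, where $\sigma^+=0$. So \eqref{ut} also gives $\partial_x\nu\le0$. Thus $\nu\ge0$ to the left of the strip and $\nu\le0$ to its right. It follows that $\nu$ is a Radon measure, with $\nu\le0$ on $\{U_k>m\}$ and $\nu\ge0$ on $\{U_k<M\}$. The same holds for $\bar\nu$.

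Where $w>0$, \eqref{rough} gives $U_k(t,x+\eta)>\bar m+\epsilon\ge m$ and $\bar U_k(t,x)<M-\epsilon\le\bar M$. Therefore
\[
\partial_tw\le(\bar\sigma_k\bar v^+)(x)-(\sigma_kv^+)(x+\eta)-\dot\epsilon\qquad\text{on }\{w>0\}.
\]
The function $w$ is continuous and $\partial_tw$ is a measure. Mollification shows that $\partial_t\beta(w)=\beta'(w)\partial_tw$ for $\beta\in C^1(\R)$. We take $\beta$ with $0\le\beta'\le1$ which vanishes on $(-\infty,\delta]$ for some $\delta>0$. Then $\beta(w)=0$ at $t=t_1$. Also, $\beta(w)$ has compact support, by tightness and since $w\le|\kappa|([x,x+\eta])$. We integrate and let $\beta'\uparrow\mathbf 1_{(0,\infty)}$, using \eqref{flux}. With $A(t):=\{x:w(t,x)>0\}$ we get
\begin{equation}\label{G}
\int[w(t)]_+\,\de x+\int_{t_1}^t\dot\epsilon\,|A|\,\de t'\le\int_{t_1}^tZ\,\de t',\qquad Z:=\int_A(\bar\sigma_k\bar v^+)(x)-(\sigma_kv^+)(x+\eta)\,\de x .
\end{equation}

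\textit{Step 4: $Z\le\dot\epsilon\,|A|$}. We fix $t$ and put $\tilde U_j:=\bar U_j+\epsilon$, so that $U_j\le\tilde U_j$ by \eqref{rough}. Let $\cR_j,\tilde\cR_j$ be the interiors of the ranges of $U_j,\tilde U_j$. Let $X_j,\tilde X_j$ be the inverse functions, which are defined at all but countably many levels. They push the Lebesgue measure forward to $\sigma_j$ and $\bar\sigma_j$. At levels common to both ranges,
\begin{equation}\label{order}
X_k\ge\tilde X_k,\qquad X_{k\pm1}\le\tilde X_{k\pm1}.
\end{equation}
Write $\cR_k=(m,M)$ and $\tilde\cR_k=(\tilde m,\tilde M)$, where $m\le\tilde m$ and $M\le\tilde M$, and set
\[
B:=\{\lambda\in(\tilde m,M):X_k(\lambda)<\tilde X_k(\lambda)+\eta\}.
\]
Up to null sets, $B=\{\lambda:X_k(\lambda)-\eta\in A\}=\{\lambda:\tilde X_k(\lambda)\in A\}$. Hence
\begin{equation}\label{Z}
Z=\int_B\bar v^+(\tilde X_k)-v^+(X_k)\,\de\lambda,\qquad|B|=\int_A\bar\sigma_k\le Ct^{-1/2}|A| .
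\end{equation}
We may assume that $|B|>0$. The support of $\sigma_k$ is at distance at least $2\ell$ from that of $\sigma_j$ when $|j-k|\ge2$. So on the support of $\sigma_k$,
\[
v^+=H\big(\sigma_k-\gamma\sigma_{k-1}-\gamma\sigma_{k+1}\big)+g,\qquad g=\sum_j\Psi_j*\sigma_j .
\]
Here $\Psi_j$ is $-R'$ or $-Q'$, plus, if $|j-k|\ge2$, a multiple of a fixed smooth function equal to $1/r$ for $|r|\ge\ell$. Each $\Psi_j$ is bounded and Lipschitz with $\Psi_j'\in L^1$. The same kernels serve for $\bar v^+$.

\emph{The far field}. The function $g$ is Lipschitz, and integration by parts and \eqref{rough} give $\|g-\bar g\|_\infty\le C\epsilon$. On $B$ we have $0\le X_k-\tilde X_k<\eta\le\epsilon$. So $g$ and $\bar g$ contribute at most $C\epsilon|B|$ to $Z$, with $C$ independent of $s$ and $\eta$.

\emph{The near field}. We show that the remaining contribution is non-positive. By \eqref{trunc} we may replace $H$ by convolution with $h=h_\varrho$. We then have to show that $\int_B(\tilde F-F)\,\de\lambda\le0$, where
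\[
F(\lambda):=\int_{\cR_k}h\big(X_k(\lambda)-X_k(\mu)\big)\,\de\mu-\gamma\sum_{j=k\pm1}\int_{\cR_j}h\big(X_k(\lambda)-X_j(\mu)\big)\,\de\mu
\]
and $\tilde F$ is defined in the same way from $\tilde X_j$ and $\tilde\cR_j$. There are four contributions to $\tilde F-F$.

(a) Levels $\mu\in(\tilde m,M)$ of block $k$. The integral over $(\lambda,\mu)\in B\times B$ vanishes because $h$ is odd. If $\lambda\in B$ and $\mu\notin B$, then $X_k(\lambda)-X_k(\mu)<\tilde X_k(\lambda)-\tilde X_k(\mu)$, and both sides have the sign of $\lambda-\mu$. Since $h$ is non-increasing on each half-line, the contribution is non-positive.

(b) The other levels of block $k$. For $\lambda\in B$ they contribute $-P_1(\lambda)-P_2(\lambda)$, where
\[
P_1:=\int_M^{\tilde M}h\big(\tilde X_k(\mu)-\tilde X_k(\lambda)\big)\,\de\mu\ge0,\qquad P_2:=\int_m^{\tilde m}h\big(X_k(\lambda)-X_k(\mu)\big)\,\de\mu\ge0 .
\]

(c) Block $k+1$, if present, contributes $\gamma$ times
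\[
\int_{\tilde\cR_{k+1}}h\big(\tilde X_{k+1}(\mu)-\tilde X_k(\lambda)\big)\,\de\mu-\int_{\cR_{k+1}}h\big(X_{k+1}(\mu)-X_k(\lambda)\big)\,\de\mu .
\]
All arguments of $h$ are positive. By \eqref{order}, the common levels give a non-positive amount. The other levels of the first integral lie in $[M,\tilde M)$, and there $\tilde X_{k+1}(\mu)>\tilde X_k(\mu)>\tilde X_k(\lambda)$. So the contribution is at most $\gamma P_1$.

(d) Block $k-1$, if present, contributes $\gamma$ times
\[
\int_{\cR_{k-1}}h\big(X_k(\lambda)-X_{k-1}(\mu)\big)\,\de\mu-\int_{\tilde\cR_{k-1}}h\big(\tilde X_k(\lambda)-\tilde X_{k-1}(\mu)\big)\,\de\mu .
\]
Again the common levels give a non-positive amount. The other levels of the first integral lie in $(m,\tilde m]$, and there $X_{k-1}(\mu)<X_k(\mu)<X_k(\lambda)$. So the contribution is at most $\gamma P_2$.

Since $\gamma\le1$, the sum of (a)--(d) has non-positive integral over $B$. With \eqref{Z} we obtain $Z\le C\epsilon\,t^{-1/2}|A|$. This is at most $\dot\epsilon\,|A|$ if $C_1\ge2C$.

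By \eqref{G} we conclude that $w\le0$ on $[t_1,t_2]\times\R$. This proves \eqref{margin} and the theorem.
\end{proof}

\section{The main theorem and its proof}\label{s:main}

\begin{thm}[Discrete-to-continuum limit]\label{t:main}
Let Assumptions~\ref{a:VW} and \ref{a:IC} hold, and let $\mu_n^\pm$ be the empirical measures of the solution of \eqref{Pn}.
\begin{enumerate}[(i)]
\item Every subsequence of $(\mu_n^+,\mu_n^-)$ has a further subsequence which converges narrowly, uniformly on $[0,T]$. Every such limit $(\rho^+,\rho^-)$ is a solution of \eqref{P} with initial datum $\rho^{\pm,\circ}$. Along the convergent subsequence, $\sigma_n^\pm(t)\weakto[\kappa(t)]_\pm$ for a.e.\ $t$.
\item If $\rho^{\pm,\circ}$ have no atoms, then every limit is irreversible.
\item If in addition $\rho^{+,\circ}-\rho^{-,\circ}$ has finitely many blocks and $R'',Q''\in L^1(\R)$, then the whole sequence converges to the unique irreversible solution of \eqref{P} with this initial datum.
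\end{enumerate}
\end{thm}

\begin{proof}
\textit{Step 1: compactness}. Let $\varphi\in C^2_b(\R)$. Outside the collision times,
\begin{equation}\label{weakn}
\begin{split}
\frac{\de}{\de t}\int\varphi\,\de\mu_n^\pm={}&\frac12\iint_{x\ne y}\frac{\varphi'(x)-\varphi'(y)}{x-y}\,\de\sigma_n^\pm\,\de\sigma_n^\pm-\iint\varphi'(x)R'(x-y)\,\de\sigma_n^\pm\,\de\sigma_n^\pm\\
&-\iint\varphi'(x)W_n'(x-y)\,\de\sigma_n^\pm(x)\,\de\sigma_n^\mp(y).
\end{split}
\end{equation}
By \eqref{Wn}, \eqref{close2} with $r=1$, and Proposition~\ref{p:diss},
\[
\Big|\int\varphi\,\de\mu_n^\pm(t)-\int\varphi\,\de\mu_n^\pm(s)\Big|\le C\big(\|\varphi'\|_\infty+\|\varphi''\|_\infty\big)|t-s|^{1/4}.
\]
Take $s=0$ and $\varphi=\chi(\cdot/a)$ with $a$ large, where $\chi$ vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. This shows that $\{\mu_n^\pm(t)\}_{n,t}$ is tight. The same estimate gives equicontinuity, so the Arzel\`a--Ascoli theorem yields the first assertion of (i).

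Consider a subsequence converging to $\rho^\pm$. The measures $\alpha_n(t)$ are non-decreasing in $t$. By Helly's selection argument, along a further subsequence $\alpha_n(t)\weakto\alpha(t)$ for every $t$, with $\alpha$ non-decreasing. Then
\[
\sigma_n^\pm(t)\weakto\hat\sigma^\pm(t):=\rho^\pm(t)-\alpha(t),\qquad\kappa=\hat\sigma^+-\hat\sigma^- .
\]
By \eqref{gap}, $\sigma_n^\pm(t)(J)\le Ct^{-1/2}|J|+1/n$ for every interval $J$. Hence $\hat\sigma^\pm(t)$ and $\kappa(t)$ have densities bounded by $Ct^{-1/2}$.

\textit{Step 2: segregation}. By \eqref{bad} and $L_n=o(n)$, the empirical measures of the good particles also converge to $\hat\sigma^\pm(t)$. Lower semicontinuity, \eqref{close1}, Fatou's lemma and Proposition~\ref{p:diss} give
\begin{equation}\label{seg}
\int_0^T\!\!\iint_{|x-y|<r}\frac{\hat\sigma^+(x)\,\hat\sigma^-(y)}{|x-y|}\,\de x\,\de y\,\de t\le C\sqrt r\qquad(0<r\le1).
\end{equation}
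For $t>0$ the function $\Gamma(a):=\int\hat\sigma^+(x)\hat\sigma^-(x+a)\,\de x$ is continuous. By \eqref{seg}, $\Gamma(a)/|a|$ is integrable near $0$ for a.e.\ $t$, which forces $\Gamma(0)=0$. Therefore
\begin{equation}\label{ident}
\hat\sigma^\pm(t)=[\kappa(t)]_\pm\quad\text{and}\quad\alpha(t)=\rho^+(t)\wedge\rho^-(t)\qquad\text{for a.e.\ }t .
\end{equation}
Any other Helly limit is monotone and also satisfies \eqref{ident}, so it agrees with $\alpha$ at all continuity points of $\alpha$ in $(0,T)$. Thus the convergence of $\sigma_n^\pm(t)$ for a.e.\ $t$ holds without the further extraction.

\textit{Step 3: the equation}. We integrate \eqref{weakn} in time and let $n\to\infty$. The first two kernels extend to bounded continuous functions on $\R^2$, and the diagonal has mass at most $1/n$. So these two terms converge.

We split the third term with a continuous cut-off in $|x-y|$ which equals $1$ on $[0,r/2]$ and $0$ on $[r,\infty)$. The outer part converges by Assumption~\ref{a:VW} and tightness. By \eqref{close2} and Proposition~\ref{p:diss}, the time integral of the inner part is at most $C(\sqrt r+\varepsilon_n)$. By \eqref{seg}, the inner part of the limiting expression is at most $C\sqrt r$. Letting $r\to0$, we obtain \eqref{weakn} with $\rho^\pm$, $[\kappa]_\pm$ and $W$ in place of $\mu_n^\pm$, $\sigma_n^\pm$ and $W_n$. By \eqref{trunc}, its right-hand side equals $\int\varphi'\,[\kappa]_\pm v^\pm\,\de x$. This proves (i).

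\textit{Step 4: irreversibility}. Let $u_n(t)$ be the distribution function of $\sigma_n^+(t)-\sigma_n^-(t)$. If $\rho^{\pm,\circ}$ have no atoms, then $u_n(t)\to u(t)$ uniformly on $\R$ for every $t\in[0,T]$. For $t>0$ this is because $\hat\sigma^\pm(t)$ have no atoms.

Fix $s<t$ and points $\xi_0<\dots<\xi_N$. The net charge to the left of an alive particle is constant in time. Let $\xi_j'$ be the position at time $s$ of the rightmost particle which is alive and in $(-\infty,\xi_j]$ at time $t$, or $\xi_j'=-\infty$ if there is none. Then $\xi_0'\le\dots\le\xi_N'$ and $u_n(s,\xi_j')=u_n(t,\xi_j)$. Consequently,
\[
\sum_{j=1}^N|u_n(t,\xi_j)-u_n(t,\xi_{j-1})|\le|\kappa(s)|(\R)+2N\|u_n(s)-u(s)\|_\infty .
\]
Letting $n\to\infty$ and taking the supremum over the points gives $|\kappa(t)|(\R)\le|\kappa(s)|(\R)$. So the mass of $\bar\alpha:=\rho^+\wedge\rho^-$, which equals $\frac12(1-|\kappa|(\R))$, is non-decreasing.

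Now take times $t_j\downarrow s$ with $t_j<t$ at which \eqref{ident} holds. The measures $\alpha(t_j)$ decrease to a measure $\alpha(s+)$. By continuity of $\rho^\pm$ we have $\alpha(s+)\le\bar\alpha(s)$, and by the above $\alpha(s+)$ has at least the mass of $\bar\alpha(s)$. Hence
\[
\bar\alpha(s)=\alpha(s+)\le\alpha(t)\le\bar\alpha(t).
\]
This proves (ii). Part (iii) follows from (i), (ii) and Theorem~\ref{t:uniq}.
\end{proof}

\subsection{Removing the regularisation}

\begin{cor}\label{c:delta}
Let $V$, $W$ and $\rho^{\pm,\circ}$ be as in Theorem~\ref{t:uniq}, with total mass $1$, and let $W^\delta:=\frac\gamma2\log(r^2+\delta^2)+Q$. Then \eqref{P} has unique irreversible solutions $\rho^\pm$ and $\rho_\delta^\pm$ for the potentials $W$ and $W^\delta$, respectively. As $\delta\to0$, $\rho_\delta^\pm\weakto\rho^\pm$ uniformly on $[0,T]$.
\end{cor}

\begin{proof}
Let $N=\lfloor n^{1/4}\rfloor$ and divide $[-N,N]$ into $2N^2$ equal cells. In each cell $J$, place $\lfloor n\rho^{\pm,\circ}(J)\rfloor$ particles of sign $\pm$, with the positive ones on the left. Place the remaining $o(n)$ particles, with positive sign, to the right of $N$. These data converge to $\rho^{\pm,\circ}$ and have $L_n=O(\sqrt n)$.

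For fixed $\delta$, the potential $W^\delta$ is regular with integrable second derivative, so Theorem~\ref{t:main}(iii) yields $\rho_\delta^\pm$. Given $\delta_j\to0$, choose $n_j$ increasing so fast that $L_{n_j}\le n_j\delta_j^2$ and that the $n_j$-particle system with potential $W^{\delta_j}$ is within $1/j$ of $\rho_{\delta_j}^\pm$, uniformly in time in the bounded Lipschitz metric. Theorem~\ref{t:main}(iii) applies to this sequence of particle systems. It yields $\rho^\pm$ and the convergence.
\end{proof}

\subsection{Optimality of the number of blocks}

In the following example, a cloud of dipoles survives and pushes the net charge.

\begin{prop}\label{p:sharp}
Let $c\in(0,1]$ and $T=1$. There are potentials with $W_n=W$ regular, and initial data with $L_n\le cn$ for large $n$, which satisfy all hypotheses of Theorem~\ref{t:main}(iii) except $L_n=o(n)$, and for which $\mu_n^\pm$ converge to a limit that does not solve \eqref{P}. Moreover, the limit $\kappa$ does not solve the difference of the two equations in \eqref{P}.
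\end{prop}

\begin{proof}
Choose even potentials, smooth away from $0$ and constant for large $|r|$, such that
\[
V=-\log|r|\ \text{ and }\ W=0\quad\text{for }|r|\le10,\qquad V'=W'=-1\quad\text{on }[20,60].
\]
We use classical facts on the zeros $\xi_j^N$ of the $N$-th Hermite polynomial (see, e.g., \cite{Sze} for the first three). They are symmetric about $0$, they satisfy $|\xi_j^N|\le\sqrt{2N+1}$ and $\sum_{l\ne j}(\xi_j^N-\xi_l^N)^{-1}=\xi_j^N$, and after division by $\sqrt N$ their distribution tends to a semicircle law.

Let $N=\lfloor cn/3\rfloor$ and $a(t)=\sqrt{2(1+t)/n}$, so that $\dot a=1/(na)$. Let $0<h_n<1/n$ be smaller than the least spacing of the points $a(0)\xi_j^N$. Put $N$ positive particles at $y_j$, $N$ negative particles at $z_j$, and $n-2N$ positive particles at $q_j$, where
\[
y_j=a(t)\,\xi_j^N-\Big(1-\frac{2N}n\Big)t,\qquad z_j=y_j+h_n,\qquad q_j=40+a(t)\,\xi_j^{n-2N}+\frac{2N}n\,t .
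\]
For $t\le1$, each family lies within distance $4$ of its centre. So distances within the cloud $\{y_j,z_j\}$ and within $\{q_j\}$ are below $10$, while distances between the two groups lie in $[20,60]$. It follows that these curves solve \eqref{Pn}, with no collisions. Also $L_n=2N+1$.

In the limit the $y_j$ and $z_j$ cancel in $\kappa$. So $\kappa(t)\ge0$ is a semicircle distribution of mass $1-2c/3$ centred at $40+2ct/3$. Since $[\kappa]_-=0$, \eqref{P} would give $\partial_t\kappa=\partial_x(\kappa\,V'*\kappa)$. This equation conserves the centre of mass because $V'$ is odd, which is a contradiction.
\end{proof}

\subsection{General potentials}

Finally, we weaken the separation assumption in the whole class of potentials of \cite{vMM}. In that class $V$ and $W$ are even, $V\in C^1(\R\setminus\{0\})$ with $V'$ locally Lipschitz, $W\in C^1(\R)$ with $W'$ Lipschitz, $V(r)\to\infty$ as $r\to0$, and $rV'(r)$ and $rW'(r)$ are bounded.

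\begin{prop}\label{p:general}
Let $V$ and $W_n=W$ be in this class. Suppose that the initial data have bounded interaction energy and bounded fourth moments, and that $\mu_n^\pm(0)$ converge to mutually singular measures $\rho^{\pm,\circ}$. Then, with no condition on $L_n$, a subsequence of $\mu_n^\pm$ converges uniformly in time to a weak solution of \eqref{P} in the sense of \cite{vMM}.
\end{prop}

\begin{proof}
The following is shown in the proof of \cite[Theorem~5.1]{vMM} without using the bound on $L_n$. A subsequence of $\mu_n^\pm$ converges uniformly in time. For each $t$, every limit point $(\hat\sigma^+,\hat\sigma^-)$ of $(\sigma_n^+(t),\sigma_n^-(t))$ has no atoms. The limit solves \eqref{P} if $\hat\sigma^\pm=[\kappa(t)]_\pm$ for all these limit points. So we only need to show that $\hat\sigma^+\wedge\hat\sigma^-=0$.

Given $\varepsilon>0$, there is a finite union $E$ of intervals with $\rho^{+,\circ}(\R\setminus E)+\rho^{-,\circ}(E)<\varepsilon$. Ignore the positive particles that start outside $E$ and the negative ones that start in $E$. As $\rho^{\pm,\circ}$ have no atoms, these are fewer than $\varepsilon n$ for large $n$. Since alive particles keep their order, the others form at most $L_\varepsilon$ blocks at time $t$, with $L_\varepsilon$ independent of $n$. Along a subsequence, the empirical measure of each of these blocks converges. The limits have ordered supports and no atoms, so they are mutually singular. Hence $(\hat\sigma^+\wedge\hat\sigma^-)(\R)\le\varepsilon$, and $\varepsilon$ was arbitrary.
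\end{proof}

\end{document}
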